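\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Setup}{Setup}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\newcommand{\nv}{\widehat{\vol}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\G{\mathbb{G}}\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}\def\A{\mathbb{A}}\def\O{\mathcal{O}}\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}\def\W{\mathcal{W}}\def\J{\mathcal{J}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fj{\mathfrak{j}}

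\begin{document}

\title{Algebraic minimal bubbles via a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's construction of algebraic minimal bubbles for degenerating Gorenstein log terminal singularities. The equations of the family are put in a Tschirnhaus normal form, and both bubbles are read off from their Newton polyhedra. The semistable bubble is canonical with no extra hypothesis. An example shows that the polystable bubble can be forced to have smaller normalized volume than the semistable one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the algebraic counterpart, due to Odaka \cite{Od}, of the bubbling of K\"ahler--Einstein metrics. The ground field is $\C$.

\begin{Setup}\label{Setup}
Let $\pi\colon\X\to\Delta\ni0$ be a flat affine morphism of varieties, of relative dimension $n$, onto a smooth affine curve with a fixed uniformizer $t$ at $0$. The fibers are Gorenstein and log terminal, and a section $\sigma$ is given. Put $X=\X_0$ and $x=\sigma(0)$. We treat $\Delta$ as a germ, so a \emph{base change} is a finite cover followed by shrinking. After shrinking and discarding the components of $X$ which miss $x$, all fibers are irreducible.

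A \emph{model} of $\X$ is a family with section of the same kind, defined after a base change and identified with $(\X,\sigma)$ over $\Delta\setminus0$.
\end{Setup}

The singularity $x\in X$ degenerates to a K-semistable cone $W$ and then to a K-polystable cone $C$. For limits of K\"ahler--Einstein manifolds, $C$ is the metric tangent cone \cite{DS,LWX}. Sun \cite{Sun} found a first scale at which the rescaled manifolds converge to a space that is asymptotic to $C$ but is not a cone, the \emph{minimal bubble}. He and de Borbon--Spotti \cite{dBS} proposed that it has an algebraic description in two steps. The main theorem of \cite{Od} (Theorem 2.4 in the revised, Gorenstein, version) constructs candidates for the two steps. We prove the following, which is stated fully as Theorem \ref{main}.

\begin{Thm}\label{intro}
If the normalized volume along $\sigma$ drops at $t=0$, there are models $\X'$, $\X''$, $\X^c$ whose central fibers $X'$, $X''$, $X^c$ are, respectively, a negative weight deformation of $W$, a negative weight deformation of $C$, and a K-polystable cone. The last two are degenerations of $X'$, and at the marked points
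\[
\nv(X^c)=\nv(X')\ge\nv(X'')>\nv(X).
\]
\end{Thm}

Three models appear for the following reason. The theorem in \cite{Od} asks for two models with \emph{equal} volumes, the second central fiber being a negative weight deformation of a K-polystable cone. Its wording does not specify this cone, and the pair $(\X',\X^c)$ has all the properties it lists. The proof in \cite{Od}, however, takes the cone to be $C$. Under that reading, $(\X',\X'')$ has all the listed properties except the equality of volumes, and \emph{the equality is false in general}: in Proposition \ref{drop} no choice of models achieves it.

The argument of \cite{Od} builds parameter spaces by flattening stratification. It finds a higher $\Theta$-stratum in them using Chen's stable degeneration theorem for families \cite{Chen}, and applies the semistable reduction theorem of \cite{Odb}, which extends \cite{AHLH}. A second reduction and a gluing then give $X''$. We use none of these. Our construction is one change of coordinates followed by a rescaling. The next example shows why the coordinates matter.

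\begin{ex}
Consider $z_1z_2+tz_1z_3=z_3^3+t^8z_3$ with the zero section. The central fiber is the $A_2$ cone, with weights $(3,3,2)$. The first rescaling that sees a new term is by $(t^3,t^3,t^2)$. Its limit $z_1(z_2+z_3)=z_3^3$ is the same singularity again. If we first take $z_2+tz_3$ as a coordinate, we can rescale by $(t^6,t^6,t^4)$ and reach the smooth surface $z_1z_2=z_3^3+z_3$.
\end{ex}

In general, the implicit function theorem removes all such trivial terms at once. The volume then increases because of a rigidity statement of Bishop--Gromov type (Proposition \ref{rigid}), which we derive from the restriction theorem for multiplier ideals.

Several ideas are borrowed. Rescaling up to a critical weight comes from \cite{Sun,dBS} and \cite[\S3]{Od}, where the need for good coordinates is also noted. The normal form is the usual transversal slice of graded deformation theory (cf.\ \cite{Pin}). We claim no novelty for the statement of Proposition \ref{rigid}, which can be deduced from \cite{Chen}. Its proof begins, as in \cite{LX,BL,Chen}, by degenerating valuation ideals. After that, multiplier ideals replace Chen's families of Koll\'ar models, and a dimension count replaces the Rees-type theorem of \cite{BLQ}. See also \cite{Wu} for recent work on polarizations of affine Calabi--Yau varieties.

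\section{Construction of the bubbles}

\subsection{Review of known results}

For a valuation $u$ centered at a log terminal point $y\in Y$ of dimension $n$, put $\nv(u)=A(u)^n\vol(u)$, where $A$ is the log discrepancy \cite{Li}. The infimum over $u$ is $\nv(y\in Y)$.

For a Fano cone $(V,\xi)$ we always use the torus $T$ generated by $\xi$, with character lattice $M$ and dual lattice $N$. Thus $\xi$ embeds $M$ in $\R$, and $\O(V)=\bigoplus_{\lambda\ge0}\O(V)_\lambda$ is graded by real weights. The lowest weight of a function is a valuation $\wt_\xi$. We write $\nv(V)$ for the volume at the vertex.

\begin{Thm}[\cite{Blum,Xu,XZ1,XZ2,LX,LWX}]\label{sd}
At a log terminal point $x\in X$, the function $\nv$ has a minimizer $v$, which is quasi-monomial and unique up to scaling. The scheme $W=\Spec\gr_v\O_{X,x}$, with its natural $\xi$, is a K-semistable Fano cone. It has a $T$-equivariant affine test configuration to a unique K-polystable Fano cone $(C,\xi)$, and $\nv(x\in X)=\nv(W)=\nv(C)$. A Fano cone is K-semistable if and only if $\wt_\xi$ minimizes $\nv$.
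\end{Thm}

By the uniqueness of the minimizer,
\begin{equation}\label{aut}
\text{an automorphism of a K-semistable cone fixing the vertex preserves }\wt_\xi.
\end{equation}
We also use the following standard facts. Here $y\in Y$ is log terminal.
\begin{itemize}
\item[(F1)] In a flat family of Gorenstein log terminal varieties over a smooth curve, $\nv$ is lower semicontinuous along a section \cite[Theorem 1]{BL}.
\item[(F2)] In a flat family, the points where the fiber is Gorenstein log terminal (equivalently, Gorenstein rational) form an open set \cite{Elk}.
\item[(F3)] There is $K>0$ with $u(f)\le KA(u)\ord_y(f)$ for all $f\in\O_{Y,y}$ and all $u$ centered at $y$ with $A(u)<\infty$ \cite[Theorem 3.1]{Li}.
\item[(F4)] Let $\fb_\bullet$ be a graded sequence of $\mathfrak m_y$-primary ideals with $\gamma=\lim k\lct(\fb_k)$ finite. Some valuation $u$ centered at $y$ has $A(u)=\gamma$ and $u(\fb_k)\ge k$ for all $k$ (\cite{JM}, \cite[Appendix B]{Blum}).
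\item[(F5)] If $V$ is a normal Cartier divisor in a normal Gorenstein variety $\Y$ and $\fa\O_V\neq0$, then $\J(V,(\fa\O_V)^c)\subset\J(\Y,\fa^c)\O_V$ \cite[\S9.5]{Laz}.
\end{itemize}
Recall that $f$ lies in the multiplier ideal $\J(\fa^c)$ if and only if $\ord_Df+A(D)>c\ord_D\fa$ for every prime divisor $D$ over the variety.

\begin{defn}
Embed a Fano cone $V$ in $\A^l$ by homogeneous functions of weights $w=(w_1,\dots,w_l)$, all positive. For a polynomial $p$, let $\deg p$ be its highest weight and $\bar p$ its part of that weight. For an ideal $I$, let $\bar I$ be the ideal spanned by the $\bar p$ with $p\in I$. A closed subscheme $Y\subset\A^l$ is a \emph{negative weight deformation} of $V$ if $\overline{I_Y}=I_V$.
\end{defn}

In that case $\O(Y)$ inherits a degree filtration with $\gr\O(Y)=\O(V)$, and we use $\deg$ and the bar on $\O(Y)$ too. The negative valuation in the sense of \cite{Sun} is $-\deg$. Lemma \ref{top} below compares this definition with the one in \cite[\S2]{Odb}, which follows \cite{CH}.

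\subsection{Statement}

\begin{Thm}[cf.\ {\cite[Theorem 2.4]{Od}}]\label{main}
In Setup \ref{Setup}, assume $\nv(x\in X)<\nv(\sigma(t)\in\X_t)$ for $t\neq0$. Let $W$ and $C$ be as in Theorem \ref{sd}. After a base change there are models $\X',\X'',\X^c$, with pointed central fibers $x'\in X'$, $x''\in X''$, $x^c\in X^c$, such that:
\begin{enumerate}
\item $X'$ is a negative weight deformation of $(W,\xi)$, and $X''$ is one of $(C,\xi)$. The variety $X^c$ is the K-polystable cone of $x'\in X'$, with vertex $x^c$.
\item There are affine Gorenstein test configurations of $X'$ with central fibers $X''$ and $X^c$, compatible with the marked points.
\item $\nv(x^c\in X^c)=\nv(x'\in X')\ge\nv(x''\in X'')>\nv(x\in X)$.
\item $\X'$ is a chart of a weighted blow up at $x$. The pointed negative weight deformation $X'$ of $W$ is independent of the choices made in the construction.
\end{enumerate}
\end{Thm}

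By definition, models are affine, faithfully flat, fiberwise Gorenstein log terminal, and carry an extension of $\sigma$. A cone is a negative weight deformation of itself. We prove (1)--(3) in \S\ref{sec:proof} and (4) in \S\ref{sec:can}.

\begin{Rem}
The termination of the iterated construction \cite[Theorem 2.6]{Od} uses only the strict inequality in (3) and the discreteness of volumes \cite{XZ3}. It is therefore unaffected by Proposition \ref{drop}.
\end{Rem}

\subsection{Rescaling}

Suppose $\X\subset\A^l\times\Delta$, with $\sigma$ the zero section. Expand an equation of $\X$ as $F=\sum c_{k\alpha}t^kz^\alpha$. For $a\in\R^l$, let $[F]_a$ be the sum of the $c_{k\alpha}z^\alpha$ over those terms of $F$ which minimize $k+a\cdot\alpha$.

If $a=b/e$ with $b\in\Z^l$ and $e\in\Z_{>0}$, make the base change $t=s^e$. Let $\X_a$ be the closure of $\X\setminus X$ in the coordinates $z_i/s^{b_i}$. It is flat and contains the zero section, so its central fiber has dimension $n$. Every $[F]_a$ vanishes on that fiber. For a constant family and integral $a$, we get a test configuration $(Y\times\A^1)_a$, and $[f]_a$ is the part of $f\in I_Y$ of lowest $a$-weight.

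Prescribing $[F]_a$ for finitely many $F$ imposes on $a$ finitely many linear equations and strict inequalities with integer coefficients. Rational solutions are dense among the real ones. \emph{For irrational $a$, the symbol $\X_a$ refers to a nearby rational solution.} For constant families we also clear denominators.

The next two lemmas treat the cone at a point and the cone at infinity.

\begin{lem}\label{low}
Let $0\in Y\subset\A^l$ be a Gorenstein log terminal variety of dimension $n$, and $a\in\Z_{>0}^l$. Suppose some $[f]_a$, with $f\in I_Y$, generate the ideal of a log terminal variety $V$ of dimension $n$. Then $V$ is the central fiber of $(Y\times\A^1)_a$, it is Gorenstein, and $\nv(0\in Y)\le\nv_V(\wt_a)$. The last number depends only on the Hilbert series of $V$.
\end{lem}

\begin{proof}
The central fiber of $\Y=(Y\times\A^1)_a$ is a closed subscheme of $V$ of dimension $n$, so it is $V$. The ring $\O(\Y)$ is the extended Rees algebra of the weight filtration, whose graded ring $\O(V)$ is a domain. So the filtration comes from a valuation $v_a$ with the same volume as $\wt_a$.

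Put $A=A(v_a)$. The valuation $\ord_V$ is the Gauss extension of $v_a$ with $\ord_Vs=1$, so its log discrepancy over $Y\times\A^1$ is $A+1$ (cf.\ \cite[\S4]{BHJ}). Hence, if $\Omega$ generates $\omega_Y$ near $0$, then $s^{-A}\Omega\wedge ds$ generates $\omega_\Y$ near $V$. By adjunction $\omega_V$ is free on a generator of weight $A$. As $V$ is Cohen--Macaulay, it is Gorenstein, and its Hilbert series is a rational function of degree $-A$. Taking $Y=V$ shows $A(\wt_a)=A$.
\end{proof}

\begin{lem}\label{top}
Let $V\subset\A^l$ be a Gorenstein Fano cone of dimension $n$, with ideal generated by homogeneous $f_j$ of weights $d_j$. Let $Y\subset\A^l$ be a closed subscheme of dimension at least $n$ on which polynomials $f_j+h_j$ vanish, where $\deg h_j<d_j$. Then these polynomials generate $I_Y$, and $Y$ is a Gorenstein log terminal variety and a negative weight deformation of $V$.

Moreover $Y$ is the general fiber of a flat affine $T$-equivariant family with central fiber $V$ over a toric variety $U_\tau$, with $\xi\in\tau$, as required in \cite{Odb}.
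\end{lem}

\begin{proof}
The ideal $\overline{I_Y}$ contains the prime $I_V$ and defines a scheme of dimension $\dim Y\ge n$. So it equals $I_V$, and $Y$ is integral. Induction on the degree shows that the $f_j+h_j$ generate $I_Y$.

Write $h_j=\sum c_{j\alpha}z^\alpha$. Choose a regular cone $\tau\subset N_\R$ around $\xi$, so small that the elements $w_i$ and $d_j-w\cdot\alpha$ of $M$ are positive on $\tau\setminus0$. Consider the family
\begin{equation}\label{toric}
f_j+\sum_\alpha c_{j\alpha}\chi^{d_j-w\cdot\alpha}z^\alpha=0
\end{equation}
over $U_\tau$. Its fibers over $T$ are translates of $Y$. A monomial basis of $\O(V)$ spans its coordinate ring over $\O(U_\tau)$, by induction on the degree. It is independent there, because it is a basis of $\O(Y)$. So the family is flat. By (F2) its fibers are Gorenstein log terminal near the vertex of $V$, and $T$ moves every point into that neighborhood.
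\end{proof}

Restricting \eqref{toric} along an integral vector of $\tau$ gives a test configuration of $Y$ with central fiber $V$. Conversely, the general fiber of any family as in the lemma has equations $f_j+h_j$ as above: lift homogeneous generators and relations of $\O(V)$ and use the graded Nakayama lemma. So the two definitions agree.

\subsection{Volume of a negative weight deformation}

\begin{prop}[Rigidity]\label{rigid}
Let $Y=\Spec B$ be a negative weight deformation of a Gorenstein K-semistable Fano cone $V=\Spec S$, and let $y\in Y$ be a closed point. Then $\nv(y\in Y)\ge\nv(V)$. If equality holds, there is an algebra isomorphism $\iota\colon S\to B$, matching the vertex with $y$, such that $\overline{\iota(f)}=f$ for homogeneous $f$.
\end{prop}

\begin{proof}
Let $u$ be the minimizer at $y$, and scale so that $A(u)=A(\wt_\xi)=1$. For real $\mu>0$ put
\[
\fa_\mu=\{f\in B\mid u(f)\ge\mu\},\qquad\fb_\mu=\overline{\fa_\mu}\subset S.
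\]
The homogeneous ideals $\fb_\mu$ satisfy $\fb_\mu\fb_{\mu'}\subset\fb_{\mu+\mu'}$ and $\dim S/\fb_\mu=\dim B/\fa_\mu$. We claim that
\begin{equation}\label{key}
\J(V,\fb_\mu^{c/\mu})\subset\fb_{c-1}\qquad(c>1).
\end{equation}

Put $\fj=\J(Y,\fa_\mu^{c/\mu})$. The inequality defining $\fj$ passes, in weak form, to the quasi-monomial valuation $u$. This gives $\fj\subset\fa_{c-1}$. By rationality of the Gr\"obner fan \cite[Chapters 1--2]{Stu}, some $a\in\Z_{>0}^l$ gives the same leading ideals as $w$ for the preimages of $0,\fa_\mu,\fj$ in $\C[z]$. Then $\Y=(Y\times\A^1)_{-a}$ is normal and Gorenstein, with central fiber $V$. The $s$-saturated extensions $\tilde\fa,\tilde\fj$ of $\fa_\mu,\fj$ to $\Y$ restrict on $V$ to $\fb_\mu,\bar\fj$. The ideal $\J(\Y,\tilde\fa^{c/\mu})$ agrees with $\tilde\fj$ off $V$, so it is contained in $\tilde\fj$. Now (F5) gives \eqref{key}.

By \eqref{key}, $\gamma:=\lim\mu\lct(\fb_\mu)\le1$. By (F4) there is a valuation $u'$ at the vertex with $A(u')=\gamma$ and $u'(\fb_\mu)\ge\mu$. (For non-integral $\mu$, use $\fb_\mu^k\subset\fb_{\lfloor k\mu\rfloor}$.) Therefore
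\[
\nv(V)\le\gamma^n\vol(u')\le\vol(u')\le\vol(u)=\nv(y\in Y).
\]
Assume equality. Then $\gamma=1$, and $u'=\wt_\xi$ by uniqueness. Hence
\begin{equation}\label{small}
\fb_\mu\subset S_{\ge\mu},\qquad\dim S_{\ge\mu}/\fb_\mu=o(\mu^n).
\end{equation}

We show that every $0\ne f\in S_\lambda$, with $\lambda>0$, lies in $\fb_\lambda$. Fix $\epsilon>0$ and put $\mu=k\lambda$ with $k\gg0$. The subspace $f^kS_{\le\epsilon k}$ of $S_{\ge\mu}$ has dimension of order $k^n$. By \eqref{small}, $f^kh\in\fb_\mu$ for some $0\ne h\in S_{\le\epsilon k}$. For every divisor $D$ over the vertex we thus have
\[
\frac{\lambda}{\mu}\ord_D\fb_\mu\le\ord_Df+K\epsilon A(D),
\qquad
\frac1\mu\ord_D\fb_\mu\le(1+\epsilon)A(D).
\]
The first inequality is (F3) for $h$, with $K$ depending only on $(V,\xi)$. The second holds because $\gamma=1$. Adding them shows that $f\in\J(V,\fb_\mu^{c/\mu})$ whenever $c<(1+\lambda)/(1+(K+1)\epsilon)$. By \eqref{key}, and since $\epsilon$ is arbitrary, $f\in\fb_{\lambda'}$ for all $\lambda'<\lambda$. The values of $u$ on $B$ are discrete, so $f\in\fb_\lambda$.

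Thus $f$ is the leading part of some $\iota(f)\in B$ with $u(\iota(f))\ge\lambda$. By \eqref{small}, $u\le\deg$ on $B\setminus0$, so this lift is unique. Uniqueness makes $\iota$ additive and multiplicative. It is bijective because it induces the identity of $S=\gr B$, and it maps $S_{>0}$ into $\mathfrak m_y$.
\end{proof}

\subsection{Details of the construction}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
\emph{Step 1: coordinates.} The test configuration from $W$ to $C$ is a decreasing $\Z$-filtration of $\O(W)$, finite on each weight space, with graded ring $\O(C)$. So a nonzero $\varphi\in\O(X)$ has an initial form in $\O(W)$, and then one in $\O(C)$, of some bidegree $\nu(\varphi)\in\R\times\Z$. Order bidegrees lexicographically.

Choose generators $z_1,\dots,z_l$ of the $\O(\Delta)$-algebra $\O(\X)$ which vanish on $\sigma$, are nonzero on $X$, and whose initial forms generate $\O(C)$. Write $\nu(z_i)=(w_i,\eta_i)$. Then
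\begin{equation}\label{lift}
\text{each }\varphi\in\O(X)\text{ is a polynomial in }z\text{ whose monomials have bidegree}\ge\nu(\varphi).
\end{equation}
Indeed, subtracting a bihomogeneous polynomial with the same initial form raises $\nu$. Only finitely many bidegrees occur below a given weight. So after finitely many steps $v$ of the remainder is as large as we like, and by (F3) the remainder lies in a high power of $(z_1,\dots,z_l)$.

Let $g_1,\dots,g_m$ be bihomogeneous generators of $I_C$, of bidegrees $(d_j,e_j)$. Apply \eqref{lift} to $g_j(z)$ and lift the resulting relation to $\X$. We obtain equations $F_j(z,t)$ of $\X$, with $F_j(0,t)=0$, such that
\begin{equation}\label{F}
F_j(z,0)=g_j+(\text{terms of higher bidegree}).
\end{equation}
Let $f_j$ be the part of $F_j(z,0)$ of weight $d_j$. The ring $\C[z]/(f_j)$ surjects onto $\O(W)$, and in each weight its dimension is at most that of $\C[z]/(g_j)=\O(C)$. So the $f_j$ generate $I_W$.

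Lemma \ref{low}, for the weights $w$ and $w+\epsilon\eta$ with small $\epsilon>0$, shows that $W$ and $C$ are Gorenstein. It also gives a test configuration from $X$ to $C$. If $a$ is a small positive multiple of $w+\epsilon\eta$, then $[F_j]_a=g_j$, so $\X_a$ is a model with central fiber $C$. The hypothesis on volumes has not been used yet.

\smallskip
\emph{Step 2: the normal form.} Give a monomial $z^\alpha$ in the $j$-th equation the relative bidegree
\[
(\lambda,\kappa)=(w\cdot\alpha-d_j,\ \eta\cdot\alpha-e_j),
\]
and call it \emph{negative} if $\lambda<0$. Consider the finite-dimensional spaces of tuples of polynomials
\begin{align*}
E&=\{(h_j)\mid h_j(0)=0,\ \deg h_j<d_j\},\\
U&=\{(p_i,q_{jk})\mid p_i(0)=0,\ \deg p_i<w_i,\ \deg q_{jk}<d_j-d_k\}.
\end{align*}
With the evident shifts of bidegree, the map
\[
\delta\colon U\to E,\qquad\delta(p,q)_j=\sum_ip_i\,\partial_ig_j+\sum_kq_{jk}g_k
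\]
is bigraded. Fix a bigraded complement $H\subset E$ of its image.

Let $\Phi\colon U\times\Delta\to E/H$ send $(p,q,t)$ to the class of the negative part of $(1+q)F(z+p,t)$, where $F$ is the column $(F_j)$. By \eqref{F}, $\Phi$ vanishes at the origin, and its differential along $U$ is $\delta$ plus a map raising the bidegree. So this differential is surjective, and $\Phi^{-1}(0)\to\Delta$ is smooth at the origin. After an \'etale base change it has a section $(p(t),q(t))$ through the origin.

The substitution $z\mapsto z+p$ is triangular, hence an automorphism of $\A^l\times\Delta$. It fixes the zero section and is the identity at $t=0$. Change the coordinates accordingly and replace $F$ by $(1+q)F(z+p,t)$. Step 1 remains valid, and now \emph{the negative part of $F$ lies in $H$ for all $t$.}

\smallskip
\emph{Step 3: the negative part is not zero.} Suppose it is zero. Let $V_t\subset\A^l$ be defined by the weight $d_j$ parts of the $F_j(\,\cdot\,,t)$, so $V_0=W$. Take a rational $a$ near $w$ for which these are still the parts of lowest weight in $z$. Then $V_t$ contains the central fiber of $(\X_t\times\A^1)_a$, so $\dim V_t\ge n$.

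The flat limit of the cones $V_t$ is therefore a closed subscheme of $W$ of dimension at least $n$, hence is $W$. For general $t$, the cone $V_t$ has the same Hilbert series as $W$, and it is a log terminal variety by (F2). Lemma \ref{low} gives
\[
\nv(\sigma(t)\in\X_t)\le\nv_{V_t}(\wt_a)=\nv_W(\wt_a).
\]
The right side tends to $\nv(W)=\nv(x\in X)$ as $a\to w$. This contradicts the hypothesis.

\smallskip
\emph{Step 4: the models.} By \eqref{F}, each negative term $t^kz^\alpha$ of $F$ has $k\ge1$. Let $\rho>0$ be the minimum of $k/(-\lambda)$ over these terms. Then $k+\rho\lambda\ge0$ for all terms. Equality holds exactly for the terms of the $f_j$ and for the negative terms attaining the minimum. Since $H$ is graded,
\[
[F_j]_{\rho w}=f_j+h'_j,\qquad0\neq h'\in H.
\]
Let $\theta$ be the minimum of $\kappa/(-\lambda)$ over the terms of $h'$, and put $\zeta=\eta+\theta w$. Then $\kappa+\theta\lambda\ge0$ for all terms of $f_j+h_j'$. Since $H$ is bigraded, for small $\epsilon>0$ we get
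\[
[F_j]_{\rho w+\epsilon\zeta}=[f_j+h'_j]_\zeta=g_j+h''_j,\qquad0\ne h''\in H.
\]
Define
\[
\X'=\X_{\rho w},\qquad\X''=\X_{\rho w+\epsilon\zeta}.
\]
By Lemma \ref{top} these are models. Their central fibers $X'=V(f_j+h'_j)$ and $X''=V(g_j+h''_j)$, marked by the origin, are negative weight deformations of $W$ and $C$. By the same lemma, the test configuration $(X'\times\A^1)_\zeta$ has central fiber $X''$. So $\nv(0\in X')\ge\nv(0\in X'')$ by (F1).

The last paragraph of Step 1, applied to $\X'$ in place of $\X$, gives $\X^c$ and the test configuration from $X'$ to $X^c$. Their volumes agree by Theorem \ref{sd}. Pass to a common base change for the three models.

\smallskip
\emph{Step 5: the volume increases.} It remains to show $\nv(0\in X'')>\nv(C)$. Otherwise, Proposition \ref{rigid} gives $p_i\in\O(X'')$ with $p_i(0)=0$, $\deg p_i<w_i$ and
\begin{equation}\label{taylor}
0=g_j(z+p)=-h_j''+\sum_ip_i\,\partial_ig_j+(\text{terms at least quadratic in }p)
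\end{equation}
in $\O(X'')$. Let $h^\circ\in H\setminus0$ be the component of $h''$ of highest relative weight, say $-\beta$. Let $\beta'>0$ be the minimum of $\beta$ and the numbers $w_i-\deg p_i$. Let $p_i^\circ$ be the class of $p_i$ in $\O(C)_{w_i-\beta'}$. It vanishes at the vertex, since $\deg p_i\le0$ forces $p_i=0$. Take the class of \eqref{taylor} in degree $d_j-\beta'$; the quadratic terms do not contribute.

If $\beta'=\beta$, we get $h_j^\circ=\sum_ip_i^\circ\partial_ig_j$ modulo $I_C$. Then $h^\circ\in H\cap\delta(U)=0$, a contradiction.

If $\beta'<\beta$, then $\sum_ip_i^\circ\partial_i$ is a nonzero derivation of $\O(C)$ of negative weight, hence locally nilpotent. Its exponential fixes the vertex and lowers $\wt_\xi(z_i)$ for some $i$. This contradicts \eqref{aut}.
\end{proof}

\section{Weighted blow ups and canonicity}\label{sec:can}

We now prove Theorem \ref{main} (4). The first assertion parallels \cite[Theorem 3.2]{Od}. Choose the rational approximation $b/e$ of $\rho w$ inside $\tau\subset N_\R\subset\R^l$. Restricting \eqref{toric} along $b$ gives a test configuration $\W\to\A^1_s$ from $X'$ to $W$.

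\begin{prop}\label{wbu}
After the base change $t=s^e$, give $(s,z)$ the weights $(1,b)$. Then $\W=\Spec\gr\O_{\X,x}$, and $\X'$ is the complement of the strict transform of $X$ in the weighted blow up of $x\in\X$.
\end{prop}

\begin{proof}
The initial forms of the $F_j$ are the equations of $\W$. So $\Spec\gr\O_{\X,x}$ is a closed subscheme of the variety $\W$. Both have dimension $n+1$, so they are equal. By definition $\X'$ is the chart $D_+(s)$ of the weighted blow up. Its complement $V_+(s)$ has pure dimension $n$. It meets the exceptional divisor in $\Proj\O(W)$, of dimension $n-1$, so it is the strict transform of $X$.
\end{proof}

\begin{prop}\label{can}
Any two outputs $X'$, $\tilde X'$ of the construction are isomorphic as pointed varieties, by a map which preserves $\deg$ and induces the identity of $W$.
\end{prop}

\begin{proof}
Work over a common \'etale neighborhood of $0$, and mark the second set of data with tildes. Write $\tilde z_i=\phi_i(z,t)$ and $z_i=\psi_i(\tilde z,t)$ on $\X$. By \eqref{lift} we may require all monomials of $\phi_i(z,0)$ to have weight at least $\tilde w_i$, and likewise for $\psi$.

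For $r>0$, call $k+r(w\cdot\alpha-\tilde w_i)$ the \emph{height} of a term $t^kz^\alpha$ of $\phi_i$, and similarly for $\psi_i$. Take the largest $r\le\min(\rho,\tilde\rho)$ for which all heights are nonnegative. This $r$ is positive and lies in a finite set independent of $\phi,\psi$. Choose $\phi,\psi$ to maximize it.

Take rational approximations of $rw$ and $r\tilde w$ which also preserve the signs of the heights. After rescaling, $\phi$ and $\psi$ become mutually inverse isomorphisms between $\X_{rw}$ and $\tilde\X_{r\tilde w}$. On the central fiber, $\phi$ is given by its terms of height zero, which form a map $\phi^0$. We have $\deg\phi^0_i\le\tilde w_i$, and the part of weight $\tilde w_i$ represents the initial form of $\tilde z_i$ in $\O(W)$. The same holds for $\psi$. So we are done if $r=\rho=\tilde\rho$.

The central fiber of $\X_{rw}$ is $W$ if $r<\rho$, and has larger volume if $r=\rho$. The only other case is therefore $r<\min(\rho,\tilde\rho)$. Then $\phi^0$ is an automorphism of $W$ fixing the vertex. By \eqref{aut}, each homogeneous part of $\phi_i^0$ of weight less than $\tilde w_i$ has the form $\sum q_jf_j$, with $q_j$ homogeneous. It occurs in $\phi_i$ with a single power $t^k$, where $k\ge1$. Subtracting $t^k\sum q_jF_j$ from $\phi_i$ removes it and adds only terms of positive height, because $r<\rho$. After doing this for all such parts of $\phi$ and $\psi$, we can increase $r$. This contradicts our choice.
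\end{proof}

\section{An example with unequal volumes}

In $\A^4$ with weights $(1,1,2,3)$, consider
\[
W=V(z_4^2+z_3^3+z_1^3z_2^3+z_1^6),\qquad C=V(z_4^2+z_3^3+z_1^3z_2^3).
\]
These are the anticanonical cones over del Pezzo surfaces of degree one whose singularities are one $D_4$ point and two $D_4$ points, respectively. Neither cone has a nontrivial $\G_a$-action \cite[Corollary 1.6]{CPW}. The second surface is K\"ahler--Einstein \cite{OSS}, so $C$ is K-polystable.

On both cones $\nv(\wt_\xi)=1$, and the weights $(1,-1,0,0)$ degenerate $W$ to $C$. By (F1), $W$ is K-semistable. So $W$ and $C$ are the two cones attached to the singularity $0\in W$.

Take $\X=W\times\A^1$ and $\sigma(t)=(t,-t,0,0)$. For $t\ne0$ this is a smooth point, of volume $27$, so Theorem \ref{main} applies.

\begin{prop}\label{drop}
Let $y\in Y$ be the pointed central fiber of any model of $\X$.
\begin{enumerate}
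\item If $Y$ is a negative weight deformation of $W$, then $\nv(y\in Y)\in\{1,27\}$.
\item If $Y$ is a negative weight deformation of $C$, then $\nv(y\in Y)\in\{1,27/8\}$.
\end{enumerate}
In particular, models of the two kinds never share a volume greater than $\nv(x\in X)=1$.
\end{prop}

\begin{proof}
Let $V\in\{W,C\}$ be the cone in question. Let $R$ be the local ring of the new base at $0$, with uniformizer $s$ and fraction field $L$. Over $R$, the model is the spectrum of a finitely generated $R$-algebra $Q$ with $Q\otimes_RL=\O(W)\otimes_\C L$.

We first show that $Q$ is graded. Let $\partial$ be the Euler derivation of $\O(W)\otimes L$, and take the least $k\ge0$ with $s^k\partial Q\subset Q$. Each element of $Q$ is killed by a product of operators $s^k\partial-s^ki$ with $i\in\Z$. If $k>0$, then $s^k\partial$ induces a nonzero locally nilpotent derivation of $\O(Y)$. Its leading part is one of $\O(V)$, which is impossible. So $\partial Q\subset Q$, and $Q$ is graded with $Q_0=R$.

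Hence $Y$ is a cone with the Hilbert series of $W$. By Lemma \ref{low}, its grading valuation has normalized volume $1$. By Proposition \ref{rigid} at the vertex and the uniqueness of the minimizer, $\O(Y)\simeq\O(V)$ as graded rings.

Lift the generators and the relation to $Q$, and complete the square and the cube. We get generators $y_1,\dots,y_4$ of $Q$ with the relation
\[
c_1y_4^2+c_2y_3^3+y_3\,a_4(y_1,y_2)+a_6(y_1,y_2)=0,
\]
which reduces modulo $s$ to the equation of $V$. Over $L$, a graded change of coordinates turns it into a multiple of the equation of $W$. Comparing the terms linear in $z_4$, and then those quadratic in $z_3$, shows $y_4\in L^\times z_4$ and $y_3\in L^\times z_3$. So $a_4=0$, and $a_6$ is proportional to $z_1^3(z_1^3+z_2^3)$.

By Gauss's lemma $a_6=\ell_0^3\ell_1\ell_2\ell_3$, where the $\ell_i\in R[y_1,y_2]$ are linear and $\ell_1$ is proportional to $z_1+z_2$. Thus $y_3$, $y_4$ and $\ell_1$ vanish along the section, and hence at $y$.

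If $y$ is the vertex, its volume is $1$. Suppose it is not. If $V=W$, the reduction of $\ell_1$ is a simple factor of $y_1^3(y_1^3+y_2^3)$, so $y$ is a smooth point. If $V=C$, the locus $y_3=y_4=0$ consists of the two singular lines. So $y$ has type $D_4\times\A^1$, a quotient of $\C^3$ by a group of order $8$ acting freely in codimension one. Its volume is $27/8$ by the finite degree formula \cite{XZ1}.
\end{proof}

\end{document}
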